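\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\arXivlink}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\Lapl{\mathscr{L}}
\newcommand*\Riesz{\mathcal{R}}
\newcommand*\Test{\mathcal{D}}
\newcommand*\Hol{\mathcal{H}}
\newcommand*\Dom{\mathfrak{D}}
\newcommand*\dd{\mathrm{d}}
\newcommand*{\defeq}{\mathrel{:=}}
\newcommand*\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Riesz transforms via a first-order factorisation]{Riesz transforms on solvable extensions of Carnot groups via a first-order factorisation}
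\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the natural left-invariant sub-Laplacian on the extension $G=N\rtimes\RR$ of a Carnot group $N$ by its dilations. Martini and Plewa showed that the first-order Riesz transforms of $\Delta$ are $L^p$-bounded for $1<p<\infty$. We give a short proof of this theorem, which treats all exponents at once and involves no kernel estimates. It rests on a factorisation $\Delta=B^\dagger B$, where $B^\dagger$ is the formal adjoint of $B$ and $-B$ generates a semigroup of positive contractions. For the $ax+b$ groups the resulting bounds do not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Carnot group. Fix a basis $\breve X_1,\dots,\breve X_d$ of the first layer of its Lie algebra, viewed as left-invariant vector fields, and write $\Lapl=-\sum_{j=1}^d\breve X_j^2$. The real line acts on $N$ through the dilations, and we denote by $G=N\rtimes\RR$ the resulting solvable group. In the coordinates $(x,u)\in N\times\RR$, the measure $\dd x\,\dd u$ is a right Haar measure, and all Lebesgue spaces on $G$ will refer to it. The vector fields
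\[
X_0=\partial_u,\qquad X_j=e^u\breve X_j\quad(j=1,\dots,d)
\]
are left-invariant on $G$. They give rise to a sub-Laplacian and to its Riesz transforms,
\[
\Delta=-\sum_{j=0}^dX_j^2=-\partial_u^2+e^{2u}\Lapl,\qquad \Riesz_j=X_j\Delta^{-1/2}.
\]
Our purpose is to give a simpler proof of the following theorem of Martini and Plewa \cite[Theorem 1.1]{MP}.

\begin{thm}\label{thm:main}
For every $p\in(1,\infty)$ and $j=0,\dots,d$, the operator $\Riesz_j$ is bounded on $L^p(G)$.
\end{thm}

The proof gives slightly more, namely
\begin{equation}\label{eq:equiv}
\|\Delta^{1/2}f\|_p\simeq\|\partial_uf\|_p+\|e^u\Lapl^{1/2}f\|_p,\qquad f\in C_c^\infty(G),
\end{equation}
with constants that depend on $p$ but not on $N$. When $N=\RR^d$, in combination with Stein's dimension-free estimate \cite{St}, it bounds the vector $(\Riesz_0,\dots,\Riesz_d)$ uniformly in $d$.

What makes Theorem \ref{thm:main} delicate is that $G$ grows exponentially while the spectrum of $\Delta$ reaches $0$. For abelian $N$, after work of Gaudry and Sj\"ogren \cite{GaSj,Sj} on $\Riesz_1$ for $d=1$, the range $p\le2$ was settled by Hebisch and Steger \cite{HeSt} and the range $p>2$ by Martini \cite{Ma}. For general $N$, the range $p\le2$ is due to Martini and Vallarino \cite{MaVa}, who used gradient estimates for the heat kernel and the nondoubling Calder\'on--Zygmund theory of \cite{HeSt,MOV}.

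The proof in \cite{MP} starts from that result and splits each $\Riesz_j$ in two. The local part is handled by Calder\'on--Zygmund theory on $G$. The other part is handled by the operator-valued multiplier theorem of \cite{MP2}, whose hypotheses are checked through $A_2$-weighted inequalities and bounds for derivatives of all orders of products of Bessel functions. Operator-valued multipliers are also the main tool in the later work of Liu and Martini \cite{LiuMa} on Damek--Ricci spaces. General results without doubling have recently appeared for complete Riemannian manifolds. They are unconditional for $p\le2$ \cite{CJLL}, whereas for $p>2$ the theorem of \cite{CDLY} assumes a pointwise gradient estimate for the heat semigroup, uniform in time. None of the results mentioned in this paragraph and the previous one is used below.

We keep two ideas from \cite{MP}. The Riesz transforms on $N$ allow one to replace $X_1,\dots,X_d$ by the single operator $Y=e^u\Lapl^{1/2}$, and $\Delta=-\partial_u^2+Y^2$ may be regarded as a Schr\"odinger operator on the line, with $\Lapl^{1/2}$ as a parameter. Instead of estimating its resolvent, we factorise it:
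\[
\Delta=B^\dagger B,\qquad B=w(Y)-\partial_u,\qquad B^\dagger=w(Y)+\partial_u,
\]
where $w(\xi)=\xi I_0'(\xi)/I_0(\xi)$ and $I_0$ is the modified Bessel function of order zero. The argument then has three steps, each valid for all $p\in(1,\infty)$.
\begin{enumerate}
\item Since $w(Y)-Y$ is bounded, maximal regularity for the Poisson semigroup on $N$ and a commutation relation give $\|Bf\|_p\simeq\|\partial_uf\|_p+\|Yf\|_p$. Hence $B$ controls $B^\dagger$, and so $\|\Delta f\|_p\lesssim\|B^2f\|_p$.
\item Both $-\Delta$ and $-B$ generate positive contraction semigroups, so $\Delta$ and $B$ have bounded imaginary powers. We may therefore take square roots in the last inequality, obtaining $\|\Delta^{1/2}f\|_p\lesssim\|Bf\|_p$.
\item By the factorisation, $\Delta^{1/2}B^{-1}$ is unitary on $L^2(G)$. Its inverse is thus its adjoint, and duality gives $\|Bf\|_p\lesssim\|\Delta^{1/2}f\|_p$.
\end{enumerate}
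Apart from the Riesz transforms on $N$, the theorems we quote are two classical ones on general contraction semigroups. About $I_0$ we need only its differential equation, its product formula and the rough location of its zeros.

Each of these devices has precedents. Factorising a Sturm--Liouville operator by means of a positive solution goes back to Jacobi and Darboux; see \cite{De}. The positivity of our semigroup reflects the known fact that quotients of values of $I_0$ are Laplace transforms of hitting times of a Bessel process \cite{Ke}. Step (1) is akin to maximal regularity with power weights \cite{PS}. Step (2) is the interpolation argument behind the Heinz--Kato inequality \cite{Ka,Li}, which was applied to Riesz transforms of Schr\"odinger operators in \cite{AB}. Step (3) is an instance of the principle of Auscher and Coulhon \cite[Lemma 0.1]{AC} that a reverse Riesz inequality and a bound for the Hodge projection together imply a Riesz inequality; with $B$ in place of the gradient, that projection is the identity. The contribution of this note is to combine them for the operator $B$ above. As in \cite{MP}, nothing is obtained for $p=1$ or $p=\infty$.

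\subsection*{Structure of the paper}
Section \ref{S:Prelim} states the results we quote and introduces a space of test functions. In Section \ref{S:Fact} we construct $B$ and its semigroup, and in Section \ref{S:Est} we carry out the three steps. The one lemma that we need about $w$ is proved in the appendix, Section \ref{S:App}.

\subsection*{Notation}
We let $\NN=\{0,1,2,\dots\}$ and $\Sigma_\theta=\{z\in\CC\setminus\{0\}:|\arg z|<\theta\}$. The exponents $p,q$ always lie in $(1,\infty)$. We write $\|\cdot\|_p$ for the norm of $L^p(G)$, and $L^2\cap L^p$ carries the norm $\|\cdot\|_2+\|\cdot\|_p$. The domain of an operator $A$ is $\Dom(A)$. For a function $f$ on $G$ we abbreviate $f(\cdot,u)$ to $f(u)$. The constants implicit in $\lesssim$ and $\simeq$ depend only on the exponent and on any parameters shown as subscripts.

\section{Preliminaries}\label{S:Prelim}

\subsection{The sub-Laplacians}
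We use the following basic facts, common to all sub-Laplacians on Lie groups. The operators $\Lapl$ and $\Delta$ are nonnegative and essentially self-adjoint on $C_c^\infty$, so their domains consist of the $L^2$ functions whose distributional image is in $L^2$. Their heat semigroups are positivity preserving and contractive on $L^r$ for $1\le r\le\infty$. Moreover,
\[
\|\Delta^{1/2}f\|_2^2=\sum_{j=0}^d\|X_jf\|_2^2,\qquad f\in\Dom(\Delta^{1/2}),
\]
and likewise for $\Lapl$. In particular $\Delta$ and $\Lapl$ are injective, and $\Riesz_j$ is the contraction of $L^2(G)$ determined by $\Riesz_j\Delta^{1/2}f=X_jf$.

Set $\Lambda\defeq\Lapl^{1/2}$. By subordination, $e^{-t\Lambda}$ is also contractive on each $L^r(N)$. The boundedness of the Riesz transforms on $N$ reads as follows; see \cite[Theorem 4.10]{Fo} or \cite{ChGe}.

\begin{thm}\label{thm:RN}
There is a constant $c_p(N)<\infty$ such that
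\[
\Big\|\Big(\sum_{j=1}^d|\breve X_j\phi|^2\Big)^{1/2}\Big\|_{L^p(N)}\le c_p(N)\,\|\Lambda\phi\|_{L^p(N)},\qquad\phi\in\Dom(\Lambda).
\]
\end{thm}

\subsection{Contraction semigroups}
Let $\Omega$ be a $\sigma$-finite measure space. The first result is a consequence of Coifman--Weiss transference \cite{CW}; see \cite{Du} or \cite[Section 10.7]{HNVW}. It requires neither symmetry nor analyticity of the semigroup.

\begin{thm}\label{thm:CW}
Let $-A$ generate a strongly continuous semigroup of positive contractions on $L^p(\Omega)$, with $A$ injective. For every bounded holomorphic function $F$ on $\Sigma_{2\pi/3}$,
\[
\|F(A)\|_{p\to p}\lesssim\sup_{\Sigma_{2\pi/3}}|F|.
\]
In particular, $\|A^{is}\|_{p\to p}\lesssim e^{\pi|s|}$ for $s\in\RR$.
\end{thm}

Here $F(A)$ is given by the sectorial calculus, which agrees with the spectral one when the semigroup is self-adjoint on $L^2(\Omega)$. If in addition $A$ has a bounded inverse, then the semigroup $z\mapsto A^{-z}$ is holomorphic for $\Re z>0$ and strongly continuous for $\Re z\ge0$, and $\|A^{-z}\|_{p\to p}\lesssim_Ae^{\pi|\Im z|}$ for $0\le\Re z\le2$; see \cite[Sections 3.2 and 3.5]{Ha}.

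The second result is Lamberton's maximal regularity theorem \cite{La}.

\begin{thm}\label{thm:MR}
Let $A$ be a nonnegative self-adjoint operator on $L^2(\Omega)$ such that $e^{-tA}$ is contractive on $L^r(\Omega)$ for all $t>0$ and $1\le r\le\infty$. For every $h\in C_c^1((0,\infty);\Dom(A))$,
\[
\|Ah\|_{L^p(\Omega\times(0,\infty))}\lesssim\|h'+Ah\|_{L^p(\Omega\times(0,\infty))}.
\]
\end{thm}

\begin{rem}
The constants in both theorems are automatically independent of $\Omega$ and $A$, because the hypotheses are stable under countable direct sums. Rescaling $A$ then shows that the length of the time interval plays no role in Theorem \ref{thm:MR}.
\end{rem}

\subsection{Test functions}
Let $\Test$ be the space of all $f\in L^2(G)$ that vanish for large $|u|$ and whose distributional derivatives satisfy
\begin{equation}\label{eq:seminorms}
\|\partial_u^l\Lapl^kf\|_q<\infty\qquad\text{for all }k,l\in\NN,\ q\in(1,\infty).
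\end{equation}
Such an $f$ is a smooth function of $u$ with values in $\Dom(\Lapl^k)$, for each $k$. Clearly $C_c^\infty(G)\subseteq\Test\subseteq\Dom(\Delta)$, and $\Test$ is preserved by $\partial_u$, $\Lapl$, multiplication by $e^u$ and translations in $u$.

Let $\Hol$ be the class of holomorphic functions on $\Sigma_{\pi/2}$ that are bounded on $\Sigma_\theta$ for every $\theta<\pi/2$. We write
\[
Yf(u)\defeq e^u\Lambda f(u),\qquad m(Y)f(u)\defeq m(e^u\Lambda)f(u).
\]

\begin{lm}\label{lm:test}
Let $m\in\Hol$. Then $\|m(Y)\|_{p\to p}\lesssim\sup_{\Sigma_{\pi/3}}|m|$. The operators $Y$ and $m(Y)$ preserve $\Test$, and on this space
\begin{equation}\label{eq:comm}
[\partial_u,Y]=Y,\qquad[\partial_u,m(Y)]=(\xi m')(Y).
\end{equation}
For fixed $f\in\Test$, each seminorm \eqref{eq:seminorms} of $m(Y)f$ is bounded by a multiple of $\sup_{\Sigma_{2\pi/5}}|m|$.
\end{lm}
\begin{proof}
For the first claim, apply Theorem \ref{thm:CW} to $A=\Lapl$ and $F(\lambda)=m(e^u\sqrt\lambda)$, and integrate in $u$. By Cauchy's estimates,
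\[
\sup_{\Sigma_{\pi/3}}|(\xi\partial_\xi)^lm|\lesssim_l\sup_{\Sigma_{2\pi/5}}|m|.
\]
Thus $u\mapsto m(e^u\Lambda)$ is smooth in the operator norm of $L^2(N)$, and its derivatives $((\xi\partial_\xi)^lm)(e^u\Lambda)$ are bounded on $L^q(N)$ and commute with $\Lapl$. The remaining claims about $m(Y)$ follow from the Leibniz rule. Finally, $Y$ preserves $\Test$ because $Y=m(Y)(1+e^{2u}\Lapl)$ for $m(\xi)=\xi/(1+\xi^2)$, and $[\partial_u,Y]=Y$ is immediate.
\end{proof}

\section{Factorisation of the sub-Laplacian}\label{S:Fact}

\subsection{The first-order factors}
Let $0<a_1<a_2<\dots$ be the positive zeros of the Bessel function $J_0$. Then \cite[(10.21.15)]{DLMF}
\begin{equation}\label{eq:product}
I_0(\xi)=J_0(i\xi)=\prod_{k=1}^\infty\Big(1+\frac{\xi^2}{a_k^2}\Big).
\end{equation}
For $\Re\xi>0$ set $w(\xi)\defeq\xi I_0'(\xi)/I_0(\xi)$. By Lemma \ref{lm:w} below,
\begin{equation}\label{eq:w}
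\xi w'(\xi)+w(\xi)^2=\xi^2,\qquad w(\xi)-\xi\in\Hol,\qquad w(\xi)/\xi\in\Hol.
\end{equation}
In view of Lemma \ref{lm:test}, the operator $W\defeq w(Y)$ therefore preserves $\Test$, and on $\Test$ it satisfies
\begin{equation}\label{eq:W}
[\partial_u,W]+W^2=Y^2,\qquad\|(W-Y)f\|_p\lesssim\|f\|_p,\qquad\|Wf\|_p\lesssim\|Yf\|_p.
\end{equation}
We define two operators from $\Test$ to itself by
\[
B\defeq W-\partial_u,\qquad B^\dagger\defeq W+\partial_u.
\]
As $w$ is real on $(0,\infty)$, we have $\langle Bf,g\rangle=\langle f,B^\dagger g\rangle$ for $f,g\in\Test$. The first identity in \eqref{eq:W} gives
\begin{equation}\label{eq:fact}
B^\dagger B=-\partial_u^2+[\partial_u,W]+W^2=\Delta.
\end{equation}
Since $W$ commutes with $Y$, the first identity in \eqref{eq:comm} gives
\begin{equation}\label{eq:shift}
(B+1)Y=YB.
\end{equation}

\subsection{The associated semigroup}
For $t\ge0$, let
\begin{equation}\label{eq:mt}
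m_t(\xi)\defeq\frac{I_0(\xi)}{I_0(e^t\xi)}=\exp\Big(-\int_0^tw(e^s\xi)\,\dd s\Big),\qquad T_tf(u)\defeq m_t(e^u\Lambda)f(u+t).
\end{equation}

\begin{prop}\label{prop:semigroup}
Both $(T_t)_{t\ge0}$ and $(T_t^*)_{t\ge0}$ are strongly continuous semigroups of positive contractions on $L^p(G)$, and their generators extend $-B$ and $-B^\dagger$ respectively. If $f\in\Test$, then $T_tf$ and $T_t^*f$ belong to $\Test$, and their seminorms \eqref{eq:seminorms} are bounded for bounded $t$.
\end{prop}
\begin{proof}
The semigroup law follows from $m_{s+t}(\xi)=m_s(\xi)m_t(e^s\xi)$. By \eqref{eq:product},
\[
m_t(\xi)=\prod_{k=1}^\infty\Big(e^{-2t}+\frac{1-e^{-2t}}{1+e^{2t}\xi^2/a_k^2}\Big).
\]
At $\xi=e^u\Lambda$, each factor is a convex combination of the identity and a resolvent $(1+c\Lapl)^{-1}$ with $c>0$, hence a positive contraction of $L^p(N)$. The partial products converge strongly on $L^2(N)$, so $m_t(e^u\Lambda)$ is positive and, by Fatou's lemma, contractive on $L^p(N)$. Thus $T_t$ and $T_t^*$ are positive contractions of $L^p(G)$.

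By \eqref{eq:w}, $\Re w$ is bounded below on $\Sigma_\theta$ for $\theta<\pi/2$, so \eqref{eq:mt} gives $|m_t|\le e^{C_\theta t}$ there. Since $T_t$ and $T_t^*$ are compositions of $m_t(Y)$ with a translation, the last assertion follows from Lemma \ref{lm:test}.

Let $f\in\Test$. Differentiating \eqref{eq:mt} in $L^2(N)$, for fixed $u$, we find
\[
\partial_tT_tf(u)=m_t(e^u\Lambda)\big(\partial_uf(u+t)-w(e^{u+t}\Lambda)f(u+t)\big)=-T_tBf(u).
\]
Hence $f-T_tf=\int_0^tT_sBf\,\dd s$, and $\|f-T_tf\|_p\le t\|Bf\|_p$. It follows that $T_t$ is strongly continuous on $L^p(G)$ and that its generator extends $-B$. In particular $T_sB=BT_s$ on $\Test$. Taking adjoints, we get $f-T_t^*f=\int_0^tT_s^*B^\dagger f\,\dd s$, which gives the same conclusions for $T_t^*$ and $B^\dagger$.
\end{proof}

\begin{cor}\label{cor:dense}
Let $\eps\ge0$, and let $A$ be either $B+\eps$ or $B^\dagger+\eps$. Then $\eps\|f\|_p\le\|Af\|_p$ for all $f\in\Test$. Moreover, $A^2\Test$, and hence also $A\Test$, is dense in $L^2\cap L^p$.
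\end{cor}
\begin{proof}
The inequality is the resolvent bound for the generator of a contraction semigroup. We prove the density for $A=B+\eps$, the other case being identical. It is enough to approximate a given $f\in\Test$. Choose $t>0$ so that $f(u)=0$ for $|u|\ge t/2$, and set
\[
U\defeq e^{-\eps t}T_t,\qquad S_n\defeq\frac1n\sum_{k=1}^n(1-U^k).
\]
For $g\in\Test$ we have $(1-U^k)g=A\int_0^{kt}e^{-\eps s}T_sg\,\dd s$, and the integral belongs to $\Test$ by Proposition \ref{prop:semigroup}. So $S_n\Test\subseteq A\Test$. As $S_n$ commutes with $A$, it follows that $S_n^2f\in A^2\Test$. The functions $U^kf$ have disjoint supports, whence, for every $q\in(1,\infty)$,
\[
\|f-S_n^2f\|_q\le3\|f-S_nf\|_q=\frac3n\Big\|\sum_{k=1}^nU^kf\Big\|_q\le3n^{1/q-1}\|f\|_q\longrightarrow0.\qedhere
\]
\end{proof}

\section{Estimates for the first-order factor}\label{S:Est}

We first compare $B$ with $\partial_u$ and $Y$. Maximal regularity leaves a term of order zero on the right-hand side, and the role of \eqref{eq:shift} is to remove it.

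\begin{prop}\label{prop:coercive}
For all $f\in\Test$,
\[
\|Bf\|_p\simeq\|\partial_uf\|_p+\|Yf\|_p\qquad\text{and}\qquad\|\Delta f\|_p\lesssim\|B^2f\|_p.
\]
\end{prop}
\begin{proof}
Let $1/p+1/q=1$ and $g\in\Test$. The function $h(y)\defeq y^{1/p}g(\log y)$, $y>0$, satisfies
\[
\Lambda h(y)=y^{-1/q}(Yg)(\log y),\qquad(h'+\Lambda h)(y)=y^{-1/q}\big((\partial_u+Y+\tfrac1p)g\big)(\log y).
\]
We apply Theorem \ref{thm:MR} to $\Lambda$ with exponent $q$ and substitute $y=e^u$. Using then the boundedness of $W-Y$ and Corollary \ref{cor:dense}, we obtain
\[
\|Yg\|_q\lesssim\|(\partial_u+Y+\tfrac1p)g\|_q\lesssim\|(B^\dagger+1)g\|_q+\|g\|_q\le2\|(B^\dagger+1)g\|_q.
\]
Consequently, by \eqref{eq:shift},
\[
|\langle Yf,(B^\dagger+1)g\rangle|=|\langle YBf,g\rangle|=|\langle Bf,Yg\rangle|\lesssim\|Bf\|_p\,\|(B^\dagger+1)g\|_q.
\]
Since $(B^\dagger+1)\Test$ is dense in $L^q(G)$, this proves that $\|Yf\|_p\lesssim\|Bf\|_p$. The first assertion follows, because $B=W-\partial_u$ and $\|Wf\|_p\lesssim\|Yf\|_p$.

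As $B^\dagger=B+2\partial_u$, we also get $\|B^\dagger f\|_p\lesssim\|Bf\|_p$. Replacing $f$ by $Bf$ and using \eqref{eq:fact} gives the second assertion.
\end{proof}

Next we take square roots.

\begin{prop}\label{prop:reverse}
For all $f\in\Test$, we have $\|\Delta^{1/2}f\|_p\lesssim\|Bf\|_p$.
\end{prop}
\begin{proof}
Fix $\eps>0$. Let $-\Delta_\eps$ and $-B_\eps$ be the generators on $L^p(G)$ of the semigroups $e^{-\eps^2t}e^{-t\Delta}$ and $e^{-\eps t}T_t$. The operators $\Delta_\eps$ and $B_\eps$ have bounded inverses, and on $\Test$ they equal $\Delta+\eps^2$ and $B+\eps$. Theorem \ref{thm:CW} applies to both, with constants independent of $\eps$.

For $g\in\Test$ we have $\eps\|g\|_p\le\|B_\eps g\|_p$, and hence $\|Bg\|_p\le2\|B_\eps g\|_p$. So Proposition \ref{prop:coercive} gives
\[
\|\Delta_\eps g\|_p\lesssim\|B^2g\|_p+\eps^2\|g\|_p\le5\|B_\eps^2g\|_p.
\]
Since $B_\eps^2\Test$ is dense, the map $B_\eps^2g\mapsto\Delta_\eps g$ extends to an operator $K$ on $L^p(G)$ with $\|K\|_{p\to p}\lesssim1$ and $\Delta_\eps^{-1}K=B_\eps^{-2}$.

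Consider the $L^p(G)$-valued function
\[
\Phi(z)\defeq\Delta_\eps^{z-1}KB_\eps^{-2z}(B_\eps^3f),\qquad0\le\Re z\le1.
\]
By the facts recalled after Theorem \ref{thm:CW}, the function $e^{z^2}\Phi(z)$ is bounded and continuous on this strip and holomorphic in its interior. For $s\in\RR$,
\[
\Phi(is)=\Delta_\eps^{is}B_\eps^{-2is}B_\eps f,\qquad\Phi(1+is)=\Delta_\eps^{is}KB_\eps^{-2is}B_\eps f,
\]
and both have norm $\lesssim e^{3\pi|s|}\|B_\eps f\|_p$. Moreover, $\Phi(1/2)=\Delta_\eps^{-1/2}\Delta_\eps f=(\Delta+\eps^2)^{1/2}f$. The three lines theorem, applied to $e^{z^2}\Phi(z)$, yields
\[
\|(\Delta+\eps^2)^{1/2}f\|_p\lesssim\|(B+\eps)f\|_p
\]
uniformly in $\eps$. As $\eps\to0$, we have $(\Delta+\eps^2)^{1/2}f\to\Delta^{1/2}f$ in $L^2(G)$, and Fatou's lemma concludes the proof.
\end{proof}

It remains to invert this inequality by duality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fact}, $\|Bf\|_2=\|\Delta^{1/2}f\|_2$ for $f\in\Test$. The space $B\Test$ is dense in $L^2(G)$ by Corollary \ref{cor:dense}. So is $\Delta^{1/2}\Test$, because $\Test$ contains $C_c^\infty(G)$ and is therefore a core for the injective self-adjoint operator $\Delta^{1/2}$. Hence there is a unitary operator $V$ on $L^2(G)$ such that
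\[
VBf=\Delta^{1/2}f,\qquad f\in\Test.
\]
By Proposition \ref{prop:reverse} and the density of $B\Test$ in $L^2\cap L^p$, we have $\|Vg\|_p\lesssim\|g\|_p$ for all $g\in L^2\cap L^p$. This holds for every $p\in(1,\infty)$, so by duality the same bounds hold for $V^*=V^{-1}$. Together with Proposition \ref{prop:coercive}, they give
\[
\|\Delta^{1/2}f\|_p\simeq\|Bf\|_p\simeq\|\partial_uf\|_p+\|Yf\|_p,\qquad f\in\Test,
\]
which contains \eqref{eq:equiv}. Applying Theorem \ref{thm:RN} to $\phi=e^uf(u)$ and integrating in $u$, we deduce that
\begin{equation}\label{eq:final}
\Big\|\Big(\sum_{j=0}^d|\Riesz_jg|^2\Big)^{1/2}\Big\|_p\le\|\partial_uf\|_p+c_p(N)\|Yf\|_p\lesssim(1+c_p(N))\|g\|_p
\end{equation}
whenever $g=\Delta^{1/2}f$ with $f\in\Test$. These functions $g$ form the space $V(B\Test)$, which is dense in $L^2\cap L^p$, since $V$ is an isomorphism of $L^2\cap L^p$ onto itself. As the $\Riesz_j$ are continuous on $L^2(G)$, the resulting bound extends to all $g\in L^2\cap L^p$.
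\end{proof}

\begin{rem}
The group $N$ enters \eqref{eq:final} only through $c_p(N)$. Since $\sup_dc_p(\RR^d)<\infty$ by \cite{St}, this proves the dimension-free bound on $ax+b$ groups stated in the introduction.
\end{rem}

\section{Appendix: the Bessel function of order zero}\label{S:App}

Besides \eqref{eq:product}, we use the modified Bessel equation and the asymptotics of the zeros of $J_0$ \cite[(10.25.1) and (10.21.19)]{DLMF}:
\begin{equation}\label{eq:bessel}
(\xi\partial_\xi)^2I_0(\xi)=\xi^2I_0(\xi),\qquad a_k=k\pi+O(1).
\end{equation}

\begin{lm}\label{lm:w}
The function $w(\xi)=\xi I_0'(\xi)/I_0(\xi)$ is holomorphic for $\Re\xi>0$ and satisfies $\xi w'+w^2=\xi^2$. For every $\theta<\pi/2$,
\[
|w(\xi)-\xi|\lesssim_\theta\min\{1,|\xi|\},\qquad\xi\in\Sigma_\theta.
\]
\end{lm}
\begin{proof}
By \eqref{eq:product} the zeros of $I_0$ are purely imaginary, so $w$ is holomorphic for $\Re\xi>0$. Applying $\xi\partial_\xi$ to the identity $\xi I_0'=wI_0$ and using \eqref{eq:bessel} gives the differential equation.

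Let $\nu(s)$ be the number of $k$ with $a_k\le s$. For $\xi>0$, logarithmic differentiation of \eqref{eq:product} gives
\[
w(\xi)=\sum_{k=1}^\infty\frac{2\xi^2}{\xi^2+a_k^2}=\sum_{k=1}^\infty\int_{a_k}^\infty\frac{4s\xi^2}{(\xi^2+s^2)^2}\,\dd s=\int_0^\infty\nu(s)\,\frac{4s\xi^2}{(\xi^2+s^2)^2}\,\dd s.
\]
With $s/\pi$ in place of $\nu(s)$, the last integral equals $\xi$. Both identities extend analytically to $\Re\xi>0$. Now $|\nu(s)-s/\pi|\lesssim\min\{1,s\}$, by \eqref{eq:bessel} and because $a_1>0$. Also $|\xi^2+s^2|\ge(|\xi|^2+s^2)\cos\theta$ for $\xi\in\Sigma_\theta$. Therefore
\[
|w(\xi)-\xi|\lesssim_\theta\int_0^\infty\min\{1,s\}\,\frac{s|\xi|^2}{(|\xi|^2+s^2)^2}\,\dd s\le\min\Big\{\frac12,\frac{\pi|\xi|}4\Big\}.\qedhere
\]
\end{proof}

\end{document}
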